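\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Model}{\mathrm{Model}}
\newcommand{\AP}{\operatorname{AP}}

\title{An elementary proof of Roth's theorem with shifted square common difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

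\begin{document}

\begin{abstract}
Peluse, Sah, and Sawhney showed that a subset of $\{1,\ldots,N\}$ with no nontrivial progression $x,x+y^2-1,x+2(y^2-1)$ has size $O(N/\log_m N)$, for some fixed number $m$ of iterated logarithms. We give a short proof, with $m=4$, whose only inputs are Weyl's inequality and Roth's theorem.
\end{abstract}

\maketitle

\section{Introduction}

The polynomial Szemer\'edi theorem of Bergelson and Leibman~\cite{BL96} finds the progression $x,x+P_1(y),\ldots,x+P_k(y)$ in every dense set of integers, provided that the polynomials $P_i\in\Z[y]$ have a common integer root. Its proof is ergodic, and bounds are known only for special families of patterns. S\'ark\"ozy~\cite{Sar78} treated $x,x+y^2$, while Roth~\cite{Rot53} and Gowers~\cite{Gow01} treated arithmetic progressions. Prendiville~\cite{Pre17} adapted Gowers's density increment to progressions whose common difference is a perfect power. Peluse and Prendiville~\cite{PP24,PP22} and Peluse~\cite{Pel20} used degree-lowering to handle polynomials of distinct degrees.

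None of these results covers three-term progressions with common difference $y^2-1$. Answering a question of Green, Peluse, Sah, and Sawhney~\cite{PSS23} proved that a subset of $\{1,\ldots,N\}$ lacking such progressions has density $O(1/\log_m N)$, where $\log_m$ denotes the logarithm iterated $m$ times; their argument permits $m=200$. Kravitz, Kuca, and Leng~\cite{KKL24} and Altman and Sawhney~\cite{AS25} later gave proofs that apply to more general patterns and reach density $\exp(-(\log\log N)^c)$. All three proofs first obtain control by a Gowers or box norm of high degree, using PET induction and quantitative concatenation~\cite{Pel20,KKL26}. All three then require an inverse theorem for a Gowers norm of degree at least $3$, together with the quantitative equidistribution theory of nilsequences.

We give a proof that needs none of this machinery.

\begin{theorem}\label{thm:main}
Suppose that $S\subseteq\{1,\ldots,N\}$ contains no progression
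\begin{equation}\label{eq:config}
x,\quad x+y^2-1,\quad x+2(y^2-1)\qquad(x,y\in\Z,\ y\ne\pm1).
\end{equation}
Then
\[|S|\ll\frac{N}{\log_4N}.\]
\end{theorem}

Two results are quoted without proof: Roth's theorem~\cite{Rot53}, and Weyl's inequality for polynomials of degree at most four.

\begin{remark*}
Using the theorem of Kelley and Meka~\cite{KM23} in place of Roth's gives $|S|\ll N\exp(-(\log_3N)^c)$ for some $c>0$, and hence $m=3$. This is still one logarithm short of~\cite{KKL24,AS25}. Unlike those papers, our argument depends on the common difference being quadratic.
\end{remark*}

Section~\ref{sec:notation} sets up the counting operators. Section~\ref{sec:sketch} explains the argument and says which parts of it come from earlier work.

\section{Notation and key definitions}\label{sec:notation}

All constants implied by $O(\cdot)$, $\ll$, $\gg$, and $\asymp$ are absolute, and $N$ is large. We write $[X]=\{1,\ldots,\lfloor X\rfloor\}$, $[\pm X]=\Z\cap[-X,X]$, $\T=\R/\Z$, and $e(\theta)=\exp(2\pi i\theta)$. The distance from $\theta$ to the nearest integer is $\|\theta\|_\T$, the symbol $\E$ denotes an average, and $\wh f(\theta)=\sum_nf(n)e(-n\theta)$.

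Put $\Omega=[\pm N]^2$. Functions on $\Omega$ are extended by zero to $\Z^2$. For finitely supported $F,G\colon\Z^2\to\R$, set
\[\langle F,G\rangle=\frac1{|\Omega|}\sum_{x\in\Z^2}F(x)G(x)\qquad\text{and}\qquad\|F\|=\langle F,F\rangle^{1/2}.\]
The horizontal and vertical translations are $T_1^kF(x_1,x_2)=F(x_1+k,x_2)$ and $T_2^lF(x_1,x_2)=F(x_1,x_2+l)$. The correlation of $F$ over rectangles with sides $k$ and $l$ is
\begin{equation}\label{eq:box}
\square_F(k,l):=\big\langle F\cdot T_1^kF,\;T_2^l(F\cdot T_1^kF)\big\rangle=\big\langle F\cdot T_2^lF,\;T_1^k(F\cdot T_2^lF)\big\rangle.
\end{equation}

If $\|G\|\le1$ and $i\in\{1,2\}$, then there is a positive measure $\sigma$ on $\T$ of mass at most $1$, the \emph{spectral measure} of $G$ for $T_i$, such that
\begin{equation}\label{eq:spectral}
\langle G,T_i^dG\rangle=\int_\T e(d\theta)\,d\sigma(\theta)\qquad\text{and}\qquad\big\|\E_jT_i^{d_j}G\big\|^2=\int_\T\big|\E_je(d_j\theta)\big|^2\,d\sigma(\theta)
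\end{equation}
for every integer $d$ and every finite sequence of integers $(d_j)$. For $i=1$, its density is $|\Omega|^{-1}\sum_{x_2}|\sum_{x_1}G(x_1,x_2)e(x_1\theta)|^2$, and similarly for $i=2$.

Our counting operators depend on three positive integers $J,W,L$, which will always satisfy
\begin{equation}\label{eq:params}
J\ge J_0,\qquad J!\mid W,\qquad W^{20J}\le L,\qquad L^{30}\le N.
\end{equation}
Here $J_0$ is a sufficiently large absolute constant. Given these parameters, put $M=L^{14}$ and, for $j\in[J]$,
\begin{equation}\label{eq:Pj}
n_j=2Wj+1,\qquad P_j(y)=n_j^2(2Wy+1)^2-1=4Wn_j^2(Wy^2+y)+n_j^2-1.
\end{equation}
Note that $n_j\le W^2$. For $y\in[M]$, the number $P_j(y)$ is a positive multiple of $4W$, is one less than a square, and is at most $9W^6M^2\le L^{30}$.

\begin{definition}\label{def:operators}
For a triple $\bF=(F_1,F_2,F_3)$ of real functions on $\Omega$ and $d\in\Z$, let
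\[\Lambda_d(\bF)=\frac1{|\Omega|}\sum_{x_1+x_2+x_3=d}F_1(x_2,x_3)F_2(x_3,x_1)F_3(x_1,x_2).\]
Choose $j\in[J]$, $y\in[M]$, and $h\in[L^{20}]$ independently and uniformly. Let $\mu$ be the distribution of $P_j(y)$, and let $\nu$ be the distribution of $P_j(y)-4Wh$. For $s\in\Z$, define
\[\Lambda^W_s(\bF)=\sum_d\mu(d)\Lambda_{d+s}(\bF),\qquad\Lambda^W=\Lambda^W_0,\qquad\Lambda^{\Model}(\bF)=\sum_d\nu(d)\Lambda_d(\bF).\]
\end{definition}

Both $\mu$ and $\nu$ are supported on $4W\Z\cap[\pm L^{30}]$, and $\Lambda^{\Model}$ is an average of the operators $\Lambda_s^W$. All of these operators are invariant under cyclic permutations of $(F_1,F_2,F_3)$.

\begin{definition}\label{def:boxes}
Let $V,X\in\N$. A \emph{$(V,X)$-cell} is a nonempty set of the form
\[[\pm N]\cap(mX+[X])\cap(4V\Z+r)\qquad(m,r\in\Z),\]
and a \emph{$(V,X)$-box} is a Cartesian product of two such cells. A partition of $\Omega$ has \emph{type $(V,X,K)$} if it is obtained by dividing each $(V,X)$-box into at most $K$ product sets $E\times E'$.
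\end{definition}

If $V\mid V'$ and $X'\mid X$, then each $(V',X')$-box lies inside a single $(V,X)$-box.

\section{Proof sketch}\label{sec:sketch}

We keep the outer strategy of~\cite{PSS23}, which builds on Green's $W$-trick~\cite{Gre05} and on work of Wooley and Ziegler~\cite{WZ12}. That is, we show that the polynomial count $\Lambda^W$ is close to a model count, and we bound the model count from below by Roth's theorem. Progressions are encoded as triangles, following Ruzsa and Szemer\'edi~\cite{RS78}. This amounts to counting corners, as in~\cite{KKL24}.

The main task is to show that if $\Lambda^W(F_1,F_2,F_3)$ is large, then $F=F_3$ correlates locally with a product function $\psi_1(x_1)\psi_2(x_2)$. After $F_1$ is removed by Cauchy--Schwarz, one is left with an average, over pairs $d,d+k$ of permitted differences, of expressions
\[\big\langle G_k,\,T_2^d(F\cdot T_1^kF)\big\rangle,\]
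where $G_k$ does not depend on $d$. For fixed $k$, the average over $d$ is an ordinary convolution, so Fourier analysis applies to it. The obstacle is that a typical $k$ is a difference of two squares in few ways, and these have no usable structure.

We therefore arrange for many pairs to share the same $k$. Ignoring the $W$-trick, we average over the squares of multiples of $n_j$ for each $j\in[J]$, and we apply van der Corput's inequality with a step that depends on $j$. If $Q$ is a common multiple of the $n_j^2$, the pairs that arise are
\begin{equation}\label{eq:idea}
\Big(n_jb\pm\frac{Q}{n_j}a\Big)^2=n_j^2b^2+\frac{Q^2}{n_j^2}a^2\pm2Qab.
\end{equation}
Their difference $k=4Qab$ is the same for every $j$. Moreover, $n_j^2$ is a quadratic polynomial in $j$, whereas $n_j^{-2}$ is not. Differencing three times in $j$ thus removes the term in $b^2$ and retains the term in $a^2$. We find that $\square_F(4Qab,ta^2)$ is large on average, for some fixed $t\ne0$. The variable $b$ now occurs only once, and linearly. Two more applications of van der Corput's inequality and one of Weyl's inequality make the two sides of the rectangle independent, which gives the correlation we want.

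Averaging over dilates is familiar from K\'atai's criterion~\cite{Kat86}, and the final appeal to Weyl's inequality is a very simple case of concatenation in the sense of~\cite{TZ16,PP24}. We do not know of an earlier use of~\eqref{eq:idea} for this purpose.

The correlation obtained in this way lives at a shorter scale and a larger modulus than the operator we began with. We absorb both losses in an energy increment of Frieze--Kannan type~\cite{FK99}, choosing a new $W$ and $L$ at each step. Energy increments with a changing scale and modulus have been used for polynomial patterns before, for instance in~\cite{PP22}. The closest to ours is that of Shao and Wijaya~\cite{SW26}, who combine one with the inverse theorem of~\cite{KKL24} to find corners whose side is a perfect power. When our increment stops, each $F_i$ has been replaced by a function that is locally a short combination of product sets. On such functions $\Lambda^W$ and $\Lambda^{\Model}$ nearly agree, because $\wh\mu-\wh\nu$ is uniformly small.

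\subsection{Organization of the paper}
Section~\ref{sec:model} contains the lower bound for $\Lambda^{\Model}$, and Section~\ref{sec:control} the inverse theorem for $\Lambda^W$. Section~\ref{sec:main} carries out the energy increment and deduces Theorem~\ref{thm:main}. Appendix~\ref{sec:circle} states Weyl's inequality and compares $\wh\mu$ with $\wh\nu$. Throughout, $c_0\in(0,1]$ is the absolute constant in Lemma~\ref{lem:weyl}.

\section{A lower bound for \texorpdfstring{$\Lambda^{\Model}$}{the model operator}}\label{sec:model}

Given $S\subseteq[N]$, let $\bF_S$ be the triple of functions on $\Omega$ defined by
\[F_1(x_2,x_3)=1_S(-x_2-2x_3),\qquad F_2(x_3,x_1)=1_S(x_1-x_3),\qquad F_3(x_1,x_2)=1_S(2x_1+x_2).\]
Let $\AP(d)$ be the number of $n$ with $n,n+d,n+2d\in S$. When $x_1+x_2+x_3=d$, the three arguments of $1_S$ above form a progression $n,n+d,n+2d$. A given progression arises precisely from the triples $(n+d+x_3,\,-n-2x_3,\,x_3)$. If the progression lies in $[N]$, then these triples lie in $[\pm N]^3$ whenever $-N/2\le x_3\le0$. Hence
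\begin{equation}\label{eq:encode}
\Lambda_d(\bF_S)\asymp\AP(d)/N.
\end{equation}

For $0<\delta\le1$, let $R(\delta)$ be the least $R\in\N$ such that every subset of $[R]$ with at least $\delta R/4$ elements contains a nontrivial three-term arithmetic progression.

\begin{lemma}\label{lem:lower}
Let $S\subseteq[N]$ have size $\delta N>0$, and put $R=R(\delta)$. If \eqref{eq:params} holds and $L\ge R$, then
\[\Lambda^{\Model}(\bF_S)\gg\delta R^{-3}.\]
\end{lemma}

\begin{proof}
We first use the averaging argument of Varnavides~\cite{Var59} to show that, for every integer $D$ with $R\le D\le N/(4W)$,
\begin{equation}\label{eq:varnavides}
\E_{m\in[D]}\AP(4Wm)\gg\delta R^{-3}N.
\end{equation}
Consider the $2N\lfloor D/R\rfloor$ progressions $\{x+4Wri\colon i\in[R]\}$ with $r\in[D/R]$ and $-N<x\le N$. For each $r$, every element of $S$ lies in exactly $R$ of them, so on average they contain $\delta R/2$ elements of $S$. A proportion at least $\delta/4$ of them therefore contain at least $\delta R/4$ elements of $S$. Each of these contains a three-term progression in $S$ with difference $4Wm$ for some $m\in[D]$. A given three-term progression is counted at most $R^2$ times, since the positions of its first two terms determine $x$ and $r$. This proves~\eqref{eq:varnavides}.

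Now fix $j\in[J]$, and set $H=L^{20}$, $\gamma=2Wn_j^2M$, and $D=\gamma M/4$. By~\eqref{eq:Pj}, the positive integers $z_y=P_j(y)/(4W)$, for $y\in[M]$, increase with gaps at most $\gamma$, and they satisfy $z_1\le\gamma$ and $z_M\ge2D$. By~\eqref{eq:params}, we have $\gamma\le H\le D$ and $R\le D\le N/(4W)$. For each $m\in[D]$, the interval $m+[H]$ lies in $[z_M]$, so it contains at least $\lfloor H/\gamma\rfloor\ge H/(2\gamma)$ of the $z_y$. Thus, conditionally on $j$, the probability that $P_j(y)-4Wh=4Wm$ is at least $1/(2\gamma M)=1/(8D)$. The lemma follows from~\eqref{eq:encode} and~\eqref{eq:varnavides} on averaging over $j$.
\end{proof}

\section{Control for \texorpdfstring{$\Lambda^W$}{the polynomial operator}}\label{sec:control}

This section proves the following local inverse theorem, which is the heart of the paper.

\begin{proposition}\label{prop:control}
There is an absolute constant $C_1\ge1$ with the following property. Let $0<\eps\le1/2$, and suppose that \eqref{eq:params} holds with $J\ge\eps^{-C_1}$. Let $F_1,F_2,F_3\colon\Omega\to[-1,1]$ and $s\in\Z$ satisfy
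\[|\Lambda_s^W(F_1,F_2,F_3)|\ge\eps,\]
and let $F$ be any one of $F_1,F_2,F_3$. Then there are a positive multiple $W'\le W^{20J}$ of $W$ and a function $\psi\colon\Omega\to\{\pm1\}$ such that
\begin{itemize}
\item $\langle F,\psi\rangle\ge\eps^{C_1}$; and
\item on each $(W',L)$-box, $\psi(x_1,x_2)=\psi_1(x_1)\psi_2(x_2)$ for some $\{\pm1\}$-valued functions $\psi_1,\psi_2$ depending on the box.
\end{itemize}
\end{proposition}

\subsection{Differencing inequalities}
We will often use the fact that translating $n$ by $r$ changes the average over $n\in[X]$ of a $1$-bounded sequence by at most $2|r|/X$. We also need van der Corput's inequality and Weyl differencing, in the following standard forms.

\begin{lemma}\label{lem:vdc}
Let $(v(n))_{n\in\Z}$ be vectors of norm at most $1$ in a real inner product space, and let $X,H,m\in\N$. Then
\[\big\|\E_{n\in[X]}v(n)\big\|^2\le2\,\E_{h\in[H]}\Big(1-\frac hH\Big)\E_{n\in[X]}\langle v(n),v(n+mh)\rangle+O\Big(\frac1H+\frac{mH}X\Big).\]
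\end{lemma}

\begin{proof}
By translation and convexity, the left side is at most $\E_{n\in[X]}\|\E_{i\in[H]}v(n+mi)\|^2+O(mH/X)$. Expand the square. The diagonal contributes at most $1/H$. For each of the $2(H-h)$ pairs $(i,i')$ with $|i-i'|=h\ge1$, translate $n$ by $-m\min(i,i')$.
\end{proof}

\begin{lemma}\label{lem:differencing}
Let $\phi\colon[J]\to\R$, and write $\partial_h\phi(j)=\phi(j+h)-\phi(j)$. Let $\mathcal C$ be the set of $(j,h_1,h_2,h_3)\in\Z^4$ such that $j+\omega_1h_1+\omega_2h_2+\omega_3h_3\in[J]$ for all $\omega\in\{0,1\}^3$. Then
\[\big|\E_{j\in[J]}e(\phi(j))\big|^8\le\frac{16}{J^4}\sum_{(j,h_1,h_2,h_3)\in\mathcal C}e\big(\partial_{h_1}\partial_{h_2}\partial_{h_3}\phi(j)\big).\]
Moreover, $|\mathcal C|\le J^4$, and at most $3J^3$ elements of $\mathcal C$ have $h_1h_2h_3=0$.
\end{lemma}

\begin{proof}
Let $\Sigma_k$ be the analogous sum with $k$ differences, so that $\Sigma_3$ is the sum displayed. Then $\Sigma_1=|\sum_je(\phi(j))|^2$. Cauchy--Schwarz in $h_1$ gives $\Sigma_1^2\le2J\,\Sigma_2$, and Cauchy--Schwarz in $(h_1,h_2)$ gives $\Sigma_2^2\le(2J)^2\Sigma_3$. Hence $\Sigma_1^4\le16J^4\Sigma_3$. The last assertion holds because $j$ and the three numbers $j+h_i$ lie in $[J]$.
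\end{proof}

\subsection{Proof of Proposition~\ref{prop:control}}
By cyclic symmetry, we may assume that $F=F_3$. Every error term below is $O(J^{-c_0})$, and every lower bound is $\gg\eps^{128}$. The errors can therefore be discarded once $C_1$ is large enough.

\medskip
\noindent\textbf{Step 1: Many pairs with the same difference.}
For $d\in\Z$, define
\[\Phi_d(x_2,x_3)=F_2(x_3,d-x_2-x_3)\,F(d-x_2-x_3,x_2).\]
Then $\|\Phi_d\|\le1$ and $\Lambda_d(F_1,F_2,F_3)=\langle F_1,\Phi_d\rangle$. Changing variables to $x_1=d-x_2-x_3$ and $z=x_2-d$ shows that
\begin{equation}\label{eq:pair}
\langle\Phi_d,\Phi_{d+k}\rangle=\big\langle G_k,\,T_2^d(F\cdot T_1^kF)\big\rangle,
\end{equation}
where $G_k(x_1,z)=F_2(-x_1-z,x_1)F_2(-x_1-z,x_1+k)$. This function does not depend on $d$, and $\|G_k\|\le1$.

Set
\[Q=\prod_{j\in[J]}n_j^2\le W^{4J},\qquad m_j=Q/n_j^2,\qquad q=8WQ,\qquad A=L^3,\]
and let $v_j(y)=\Phi_{P_j(y)+s}$. The hypothesis and Cauchy--Schwarz give $\eps^2\le\E_{j\in[J]}\|\E_{y\in[M]}v_j(y)\|^2$. Apply Lemma~\ref{lem:vdc} to each $v_j$ with $m=2m_j$ and $H=A$, call the differencing variable $a$, and translate $y$ by $-m_ja$. The error is $O(1/A+QA/M)=O(1/L)$, and the weight $1-a/A$ is independent of $j$. Therefore
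\begin{equation}\label{eq:step1}
\eps^2\ll\E_{a\in[A]}\E_{y\in[M]}\Big|\E_{j\in[J]}\big\langle v_j(y-m_ja),v_j(y+m_ja)\big\rangle\Big|.
\end{equation}
Write $b=2Wy+1$. Then
\[P_j(y\pm m_ja)=d_j\pm4WQab-1,\qquad\text{where}\qquad d_j=n_j^2b^2+4W^2Qm_ja^2.\]
For every $j$, the inner product in~\eqref{eq:step1} thus has the form~\eqref{eq:pair} with $k=qab$, and with $d-d_j$ independent of $j$. By Cauchy--Schwarz,
\begin{equation}\label{eq:step1b}
\eps^2\ll\E_{a\in[A]}\E_{y\in[M]}\Big\|\E_{j\in[J]}T_2^{d_j}\big(F\cdot T_1^{qab}F\big)\Big\|.
\end{equation}

\medskip
\noindent\textbf{Step 2: Differencing in $j$.}
Let $\sigma_k$ be the spectral measure of $F\cdot T_1^kF$ for $T_2$. By \eqref{eq:step1b}, \eqref{eq:spectral}, and H\"older's inequality,
\[\eps^{16}\ll\E_{a\in[A]}\E_{y\in[M]}\int_\T\big|\E_{j\in[J]}e(d_j\theta)\big|^8\,d\sigma_{qab}(\theta).\]
Applying Lemma~\ref{lem:differencing} to the integrand, and then \eqref{eq:spectral} and~\eqref{eq:box}, we obtain
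\[\eps^{16}\ll\frac1{J^4}\sum_{(j,h_1,h_2,h_3)\in\mathcal C}\E_{a\in[A]}\E_{y\in[M]}\,\square_F\big(qab,\;\partial_{h_1}\partial_{h_2}\partial_{h_3}d_j\big).\]
Since $n_j^2$ is a quadratic polynomial in $j$,
\[\partial_{h_1}\partial_{h_2}\partial_{h_3}d_j=ta^2,\qquad\text{where}\qquad t=4W^2Q\cdot\partial_{h_1}\partial_{h_2}\partial_{h_3}m_j.\]
The integer $t$ does not depend on $a$ or $y$, and $|t|\le4Q^2$ because $0<m_j\le Q/(4W^2)$. By the mean value theorem, $\partial_{h_1}\partial_{h_2}\partial_{h_3}m_j$ equals $h_1h_2h_3$ times the third derivative of $Q(2Wx+1)^{-2}$ at some real $x\in[1,J]$. This derivative never vanishes, so $t\ne0$ unless $h_1h_2h_3=0$. The terms with $h_1h_2h_3=0$ contribute $O(1/J)$. We may therefore fix an integer $t$ with $0<|t|\le4Q^2$ and
\begin{equation}\label{eq:step2}
\E_{a\in[A]}\E_{y\in[M]}\,\square_F\big(qa(2Wy+1),\,ta^2\big)\gg\eps^{16}.
\end{equation}

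\medskip
\noindent\textbf{Step 3: Linearizing the vertical side.}
Define
\[u_a=\E_{y\in[M]}T_1^{qa(2Wy+1)}\big(F\cdot T_2^{ta^2}F\big)\qquad\text{and}\qquad w(a)=u_a\cdot T_2^{ta^2}F.\]
Both $\|u_a\|$ and $\|u_a\|_\infty$ are at most $1$. For $a\ge1$, translating $y$ shows that $u_a$ is almost periodic in the horizontal direction:
\begin{equation}\label{eq:periodic}
\|T_1^nu_a-u_a\|_\infty\le2|n|/M\qquad\text{whenever }2Wqa\mid n.
\end{equation}

By~\eqref{eq:box}, the left side of~\eqref{eq:step2} equals $\langle F,\E_{a\in[A]}w(a)\rangle$. Cauchy--Schwarz and Lemma~\ref{lem:vdc}, with $m=1$ and $H=J$, give some $h\in[J]$ for which $\E_{a\in[A]}\langle w(a),w(a+h)\rangle\gg\eps^{32}$. Fix this $h$. A vertical translation gives
\[\langle w(a),w(a+h)\rangle=\langle F,w'(a)\rangle,\qquad\text{where}\qquad w'(a)=T_2^{-ta^2}(u_au_{a+h})\cdot T_2^{2tha+th^2}F.\]
Repeat the argument for $w'$, this time with $H=L^2$. Another vertical translation gives $\langle w'(a),w'(a+\ell)\rangle=\langle g_\ell,u_{a,\ell}\rangle$, where
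\[g_\ell=F\cdot T_2^{2th\ell}F\]
and $u_{a,\ell}$ is a product of vertical translates of $u_a$, $u_{a+h}$, $u_{a+\ell}$, and $u_{a+\ell+h}$. Hence
\begin{equation}\label{eq:step3}
\E_{\ell\in[L^2]}\E_{a\in[A]}\big|\langle g_\ell,u_{a,\ell}\rangle\big|\gg\eps^{64}.
\end{equation}
Note that $g_\ell$ does not depend on $a$.

\medskip
\noindent\textbf{Step 4: Linearizing the horizontal side.}
Let
\[p_\ell(a)=2Wq\cdot a(a+h)(a+\ell)(a+\ell+h).\]
For $i\in[J]$, $a\in[A]$, and $\ell\in[L^2]$, we have $ip_\ell(a)\ll JWqL^{12}\ll M/L$. Applying~\eqref{eq:periodic} to each of the four factors of $u_{a,\ell}$ shows that $T_1^{-ip_\ell(a)}u_{a,\ell}=u_{a,\ell}+O(1/L)$ pointwise. Since $g_\ell$ is $1$-bounded and supported in $\Omega$, it follows that
\[\langle g_\ell,u_{a,\ell}\rangle=\big\langle\E_{i\in[J]}T_1^{ip_\ell(a)}g_\ell,\;u_{a,\ell}\big\rangle+O(1/L).\]
Let $\tau_\ell$ be the spectral measure of $g_\ell$ for $T_1$. As $\|u_{a,\ell}\|\le1$, we deduce from~\eqref{eq:step3}, Cauchy--Schwarz, and~\eqref{eq:spectral} that
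\begin{equation}\label{eq:step4}
\eps^{128}\ll\E_{\ell\in[L^2]}\int_\T\E_{i,i'\in[J]}\E_{a\in[A]}\,e\big((i-i')p_\ell(a)\theta\big)\,d\tau_\ell(\theta).
\end{equation}

Put $V=2W^3q$ and $\mathfrak M=\{\theta\in\T\colon\|V\theta\|_\T\le L^{-11}\}$. Suppose that $i\ne i'$ and that the average over $a$ in~\eqref{eq:step4} has modulus at least $J^{-c_0}$. Lemma~\ref{lem:weyl}, applied to the leading coefficient, gives $r\in[J]$ with $\|r(i-i')\cdot2Wq\theta\|_\T\le JL^{-12}$. Since $r(i-i')$ divides $W^2$ and $JW^2\le L$, this forces $\theta\in\mathfrak M$. The integrand in~\eqref{eq:step4} is therefore $O(J^{-c_0})$ outside $\mathfrak M$, and so $\E_{\ell\in[L^2]}\tau_\ell(\mathfrak M)\gg\eps^{128}$.

On $\mathfrak M$ we have $|\E_{k\in[L^2]}e(Vk\theta)|\ge1/2$. By \eqref{eq:box} and~\eqref{eq:spectral}, we conclude that
\begin{equation}\label{eq:step4b}
\E_{k,k',\ell\in[L^2]}\,\square_F\big(V(k-k'),\,2th\ell\big)=\E_{\ell\in[L^2]}\int_\T\big|\E_{k\in[L^2]}e(Vk\theta)\big|^2\,d\tau_\ell(\theta)\gg\eps^{128}.
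\end{equation}

\medskip
\noindent\textbf{Step 5: Extracting a product function.}
Take $W'=V|t|h$. This is a multiple of $W$, and $W'\le64JW^4Q^3\le W^{20J}$. Abbreviate $\kappa=V(k-k')$ and $\lambda=2th\ell$. The left side of~\eqref{eq:step4b} is the inner product of $F$ with the function
\[(x_1,x_2)\mapsto\E_{k,k',\ell\in[L^2]}F(x_1+\kappa,x_2)\,F(x_1,x_2+\lambda)\,F(x_1+\kappa,x_2+\lambda).\]
For $x\in[\pm N]$, let $\bar x$ be the least element of the $(W',L)$-cell containing $x$. Then $0\le x-\bar x<L$, and $x-\bar x$ is divisible by both $V$ and $2th$. For each $(x_1,x_2)\in\Omega$, translating $k$ and $\ell$ by at most $L$ therefore replaces $x_1+\kappa$ by $\bar x_1+\kappa$ and $x_2+\lambda$ by $\bar x_2+\lambda$, at a cost of $O(1/L)$. Consequently, for some fixed $\kappa$ and $\lambda$, the function
\[\psi(x_1,x_2)=F(\bar x_1+\kappa,x_2)\,F(x_1,\bar x_2+\lambda)\,F(\bar x_1+\kappa,\bar x_2+\lambda)\]
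on $\Omega$ satisfies $\langle F,\psi\rangle\gg\eps^{128}$.

On each $(W',L)$-box, $\bar x_1$ and $\bar x_2$ are constant, so $\psi=\psi_1(x_1)\psi_2(x_2)$ with $\psi_1,\psi_2$ taking values in $[-1,1]$. The contribution of the box to $\langle F,\psi\rangle$ is linear in each of $\psi_1$ and $\psi_2$. We may thus replace them in turn by $\{\pm1\}$-valued functions without decreasing it. This proves the proposition.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Comparing the operators on structured functions}
For functions built from few product sets, the comparison of $\Lambda^W$ with $\Lambda^{\Model}$ is a Fourier computation.

\begin{lemma}\label{lem:structured}
Assume~\eqref{eq:params}. Let $\bG=(G_1,G_2,G_3)$, where each $G_i\colon\Omega\to[0,1]$ is constant on the parts of some partition of type $(W,L^{30},K)$. Then
\[|\Lambda^W(\bG)-\Lambda^{\Model}(\bG)|\ll K^3J^{-c_0}.\]
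\end{lemma}

\begin{proof}
The difference equals
\[\frac1{|\Omega|}\sum_{x_1,x_2,x_3\in[\pm N]}(\mu-\nu)(x_1+x_2+x_3)\,G_1(x_2,x_3)G_2(x_3,x_1)G_3(x_1,x_2).\]
Split the sum according to the $(W,L^{30})$-cells $I_1,I_2,I_3$ containing $x_1,x_2,x_3$. With $Y=L^{30}/W$, there are $O(N/Y)$ cells, each of size $O(Y)$. Because $\mu-\nu$ is supported on $4W\Z\cap[\pm L^{30}]$, only $O(1)$ cells $I_3$ contribute for given $I_1$ and $I_2$. Thus $O(N^2/Y^2)$ triples of cells contribute.

On $I_1\times I_2\times I_3$, the product of the $G_i$ is a linear combination, with coefficients in $[0,1]$, of the indicators of at most $K^3$ sets $E_1\times E_2\times E_3$ with $E_i\subseteq I_i$. For each such set, Fourier inversion, Lemma~\ref{lem:Linfinity}, Cauchy--Schwarz, and Parseval's identity give
\[\Big|\sum_{x_i\in E_i}(\mu-\nu)(x_1+x_2+x_3)\Big|\le\int_\T|\wh\mu-\wh\nu|\prod_{i=1}^3\big|\wh{1_{E_i}}\big|\ll J^{-c_0}|E_1||E_2|^{1/2}|E_3|^{1/2}\ll J^{-c_0}Y^2.\]
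Summing these bounds proves the lemma.
\end{proof}

\subsection{Completing the proof}
An energy increment extends the comparison to arbitrary functions, provided that the parameters may depend on them.

\begin{proposition}\label{prop:transference}
There is an absolute constant $C_2$ with the following property. Let $0<\eps\le1/2$ and $N\ge\exp(\exp(\eps^{-C_2}))$, and let $\bF=(F_1,F_2,F_3)$ with $F_i\colon\Omega\to[0,1]$. Then there are $J,W,L$ satisfying~\eqref{eq:params}, with $J\ge\eps^{-1}$, for which
\[|\Lambda^W(\bF)-\Lambda^{\Model}(\bF)|\le7\eps.\]
\end{proposition}

\begin{proof}
Let $k_0=\lceil4\eps^{-2C_1}\rceil$, $K=4^{k_0}$, and $J=\lceil(K/\eps)^C\rceil$. Here the absolute constant $C$ is so large that $J\ge\max(J_0,\eps^{-C_1})$ and that the difference in Lemma~\ref{lem:structured} is at most $\eps$. Put
\[X=(J!)^{(20J)^{k_0}}\qquad\text{and}\qquad L_k=X^{30^{k_0-k}}\quad(0\le k\le k_0).\]
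Then $\log\log L_0\ll k_0\log J\ll k_0^2$, so $L_0\le N$ if $C_2$ is large enough.

At stage $k$ of the argument, we will have a multiple $W_k$ of $J!$ with $W_k\le(J!)^{(20J)^k}$, and three partitions $\mathcal B_1,\mathcal B_2,\mathcal B_3$ of type $(W_k,L_k,4^k)$. Let $G_i\colon\Omega\to[0,1]$ be obtained by averaging $F_i$ over each part of $\mathcal B_i$. We will maintain the energy bound
\begin{equation}\label{eq:energy}
\|G_1\|^2+\|G_2\|^2+\|G_3\|^2\ge k\eps^{2C_1}.
\end{equation}
At stage $0$, take $W_0=J!$ and let each $\mathcal B_i$ be the partition into $(W_0,L_0)$-boxes.

Suppose that we have reached stage $k<k_0$. Use the parameters $(J,W,L)=(J,W_k,L_{k+1})$. They satisfy~\eqref{eq:params}, since $W_k^{20J}\le X\le L_{k+1}$ and $L_{k+1}^{30}=L_k\le N$. Suppose first that
\begin{equation}\label{eq:stop}
|\Lambda^W_s(\bF)-\Lambda^W_s(\bG)|\le3\eps\qquad\text{for all }s\in\Z.
\end{equation}
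By averaging, the same bound holds for $\Lambda^{\Model}$. Lemma~\ref{lem:structured} gives $|\Lambda^W(\bG)-\Lambda^{\Model}(\bG)|\le\eps$, and the proposition follows from the triangle inequality.

Suppose instead that \eqref{eq:stop} fails for some $s$. By telescoping, $|\Lambda_s^W|\ge\eps$ on some triple of functions $\Omega\to[-1,1]$ whose $i$-th entry, for some $i$, is $F_i-G_i$. Proposition~\ref{prop:control} supplies $W_{k+1}:=W'$ and $\psi$ with $\langle F_i-G_i,\psi\rangle\ge\eps^{C_1}$. Intersect the parts of all three partitions with the $(W_{k+1},L_{k+1})$-boxes. Within each such box, further divide the parts of $\mathcal B_i$ according to the values of $\psi_1(x_1)$ and $\psi_2(x_2)$. Each new box lies in a single old box, so the new partitions have type $(W_{k+1},L_{k+1},4^{k+1})$.

Let $G_1',G_2',G_3'$ be the new averages. Refining a partition does not decrease the corresponding term of~\eqref{eq:energy}. As $\psi$ is constant on the parts of the new $\mathcal B_i$, Pythagoras' theorem and Cauchy--Schwarz give
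\[\|G_i'\|^2-\|G_i\|^2=\|G_i'-G_i\|^2\ge\langle G_i'-G_i,\psi\rangle^2=\langle F_i-G_i,\psi\rangle^2\ge\eps^{2C_1}.\]
We have therefore reached stage $k+1$. The left side of~\eqref{eq:energy} never exceeds $3$, so stage $k_0$ cannot be reached, and \eqref{eq:stop} must hold at some earlier stage.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $|S|=\delta N>0$ and $R=R(\delta)$, noting that $R\ge3$. Set $\eps=c\delta R^{-3}$, where $c>0$ is a small absolute constant.

Suppose that $N\ge\exp(\exp(\eps^{-C_2}))$, and apply Proposition~\ref{prop:transference} to $\bF_S$. Every $d$ in the support of $\mu$ has the form $z^2-1$ with $z>1$. Since $S$ contains no progression~\eqref{eq:config}, it follows from~\eqref{eq:encode} that $\Lambda^W(\bF_S)=0$. Hence $\Lambda^{\Model}(\bF_S)\le7\eps$. But $L\ge J\ge\eps^{-1}\ge R$, so this contradicts Lemma~\ref{lem:lower} when $c$ is small enough. Thus $N<\exp(\exp(\eps^{-C_2}))$, and so
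\begin{equation}\label{eq:final}
\log_3N\ll\log\big(R(\delta)/\delta\big).
\end{equation}
Roth's theorem~\cite{Rot53} states that a subset of $[n]$ with no nontrivial three-term arithmetic progression has size $O(n/\log\log n)$. Therefore $R(\delta)\le\exp(\exp(O(1/\delta)))$, and \eqref{eq:final} yields $\log_4N\ll1/\delta$, as required.
\end{proof}

The theorem of Kelley and Meka~\cite{KM23} gives $\log R(\delta)\ll(\log(2/\delta))^{O(1)}$. Inserting this into~\eqref{eq:final} proves the bound in the remark after Theorem~\ref{thm:main}.

\appendix

\section{Exponential sum estimates}\label{sec:circle}

\subsection{Weyl's inequality}
We use the standard log-free form of Weyl's inequality.

\begin{lemma}\label{lem:weyl}
There is an absolute constant $c_0\in(0,1]$ such that the following holds for all sufficiently large $J$. If $X\in\N$ and $\alpha_0,\ldots,\alpha_4\in\R$ satisfy
\[\big|\E_{n\in[X]}e(\alpha_4n^4+\cdots+\alpha_1n+\alpha_0)\big|\ge J^{-c_0},\]
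then there is $r\in[J]$ with $\|r\alpha_i\|_\T\le JX^{-i}$ for $1\le i\le4$.
\end{lemma}

This is \cite[Proposition~4.3]{GT12}, a statement about real polynomials whose proof does not involve nilmanifolds. It is phrased there in the basis of binomial coefficients, and multiplying $r$ by $4!$ converts it to the form above.

\subsection{Comparing \texorpdfstring{$\wh\mu$ with $\wh\nu$}{the Fourier transforms}}
Since $\nu$ is a smoothed copy of $\mu$, no major arc asymptotics are needed.

\begin{lemma}\label{lem:Linfinity}
If \eqref{eq:params} holds, then $|\wh\mu(\theta)-\wh\nu(\theta)|\ll J^{-c_0}$ for all $\theta\in\T$.
\end{lemma}

\begin{proof}
We have $\wh\nu(\theta)=\wh\mu(\theta)\,\E_{h\in[L^{20}]}e(4Wh\theta)$. If $\|4W\theta\|_\T\le L^{-21}$, the difference is therefore $O(1/L)$. Assume from now on that $\|4W\theta\|_\T>L^{-21}$. It suffices to show that at most one $j\in[J]$ satisfies
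\begin{equation}\label{eq:large}
\big|\E_{y\in[M]}e(P_j(y)\theta)\big|\ge J^{-c_0},
\end{equation}
for then $|\wh\nu(\theta)|\le|\wh\mu(\theta)|\le J^{-c_0}+J^{-1}$.

Suppose that $j$ satisfies~\eqref{eq:large}, and put $\xi=4Wn_j^2\theta$. By~\eqref{eq:Pj}, the average
\[\Sigma=\E_{y\in[M]}e\big(\xi(Wy^2+y)\big)\]
has $|\Sigma|\ge J^{-c_0}\ge1/J$. Lemma~\ref{lem:weyl} gives $r\in[J]$ with $\|r\xi\|_\T\le J/M$ and $\|rW\xi\|_\T\le J/M^2$. Write $\xi=a/r+\zeta$ with $a\in\Z$ and $|r\zeta|\le J/M$. Since $|rW\zeta|<1/2$, we have $|rW\zeta|=\|rW\xi\|_\T$, and so $|W\zeta|\le J/M^2$.

As $r\mid W$, replacing $y\in[M]$ by $y+1$ changes the phase in $\Sigma$ by
\[\xi\big(W(2y+1)+1\big)\equiv a/r+O(J/M)\pmod1.\]
Hence $\Sigma=e(a/r)\Sigma+O(J/M)$, which gives $\|a/r\|_\T\ll J^2/M$. Since $r\le J$ and $M\ge J^{14}$, this forces $a/r\in\Z$. We have shown that \eqref{eq:large} implies
\[\|4Wn_j^2\theta\|_\T\le J/M^2.\]

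Finally, suppose that two distinct indices $i,j$ satisfy~\eqref{eq:large}. A prime dividing both $n_i$ and $n_j$ would divide $2W(i-j)$, and hence $W$, because $J!\mid W$. This is impossible, as $n_j\equiv1\pmod W$. Thus $1=\alpha n_i^2+\beta n_j^2$ for some integers with $|\alpha|,|\beta|\le W^4$. It follows that $\|4W\theta\|_\T\le2W^4J/M^2\le L^{-21}$, contrary to our assumption.
\end{proof}

\end{document}
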